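\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\F}{\mathbf{F}}\newcommand{\J}{\mathbf{J}}
\newcommand{\n}{\mathbf{n}}\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathbf{x}}\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}\newcommand{\dd}{\mathbf{d}}
\newcommand{\Sv}{\mathbf{S}}\newcommand{\En}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\rot}{rot}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}

\title{{\bf Extended Electrodynamics}:\\
The Global Structure of the Nonlinear Vacuum Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear vacuum solutions of Donev and Tashkova's Extended
Electrodynamics have been described as null waves running along parallel
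rays. This description is shown to be incomplete, and all smooth null
solutions on Minkowski space-time are characterized. They are carried by
shear-free families of complete rays and have arbitrary phase. Every ray
without twist is proved to belong to a plane wave front, so a solution
without zeros is either parallel or twisting everywhere. Every null solution
of finite energy is resolved into rigidly running waves and a dispersing
remainder. The parallel solutions are the only ones that keep their energy
together, and the spatially finite ones among them are unstable. Finally,
every smooth null {\it Maxwell} field of finite energy is proved to have a
single helicity, equal to the sign of the twist of its rays. No analyticity
is assumed.
\end{abstract}

\section{Introduction}
\subsection{Finite Field Objects}

A classical field configuration can model a free particle of light only if it
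has finite energy, stays together as it moves, and survives small
disturbances. Maxwell fields of finite energy spread out. For this reason
Donev and Tashkova [1] proposed {\it Extended Electrodynamics} (EED), whose
vacuum equations are the energy-momentum balance relations
\begin{equation}\label{eed}
F_{\mu\nu}(\delta F)^\nu=0,\quad (*F)_{\mu\nu}(\delta{*F})^\nu=0,\quad
F_{\mu\nu}(\delta{*F})^\nu+(*F)_{\mu\nu}(\delta F)^\nu=0 .
\end{equation}

The main result of [1] describes the nonlinear, i.e.\ non-Maxwellian,
solutions. They are null fields, and in suitable coordinates they are said to
have an amplitude $\phi(x_1,x_2,z-t)$ and an arbitrary phase. We call such
solutions {\it parallel}. They may be {\it spatially finite}, i.e.\ compactly
supported at each time.

The argument in Sec.~3 of [1] shows that the rays of a nonlinear solution are
straight, and concludes that they are parallel. The conclusion does not
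follow, and we shall see that it fails even for smooth spatially finite
solutions. The parallel form is kept in the later paper [2]. Radially moving
solutions were considered in [3], but their rays meet at a centre. So it
remains to find which smooth solutions exist, and which of them meet the
three demands above.

\subsection{Notes on Null Fields and Families of Rays}

The rays of a null Maxwell field are straight and shear-free, by the theorem
of Mariot and Robinson [4]. Kerr's theorem describes such families locally
when they are real-analytic [5], and there are smooth ones which are not
analytic [6]. Shear-free families also carry null force-free fields [7,8].
Kedia, Peralta-Salas and Irvine [9] treated a null Maxwell field as a
pressureless fluid and determined which analytic data stay null.
Propositions~1--3 below adapt this circle of ideas to EED.

Less is known globally. Allout, Boukholkhal, Messaci and Zeghib [10] recently
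proved that a foliation of $(2+1)$-dimensional Minkowski space by light rays
is parallel, and noted that this fails in dimension $3+1$. Many knotted null
Maxwell fields of finite energy are known [11]. The simplest of them, the
Hopfion, is known by direct computation to contain only one helicity [12]. We
know of no earlier theorem of this kind for general null fields.

This paper establishes the following.
\begin{enumerate}
\item All smooth null solutions of (\ref{eed}) on Minkowski space-time are
given by one formula (Proposition~2). It includes two kinds of spatially
finite solutions missing from [1] (Propositions~5 and~6).
\item Twist-free rays form plane fronts. If the field has no zeros, a single
twist-free ray makes all rays parallel (Proposition~4). This gives a
$(3+1)$-dimensional counterpart of the rigidity in [10].
\item Null solutions of finite energy resolve into running waves and a
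dispersing part. The solutions of [1] are exactly those that do not disperse,
and the spatially finite ones are unstable (Propositions~7--9).
\item Every null Maxwell field of finite energy has a single helicity
(Proposition~11).
\end{enumerate}

\section{From the Vacuum Equations to Families of Rays}

We put $c=1$ and write $(t,\x)$, $\x=(x_1,x_2,z)$, for the points of Minkowski
space-time $M$. Fields are $C^\infty$, and are defined on all of $M$ unless a
domain is named. The dot product on $\C^3$ is bilinear. Let
\[
\F=\mathbf E+i\mathbf B,\qquad q=\dv\F,\qquad \J=-\partial_t\F-i\rot\F .
\]
Maxwell's equations are $q=0$, $\J=0$. Equations (\ref{eed}) become
\begin{gather}
\J\cdot\F=0,\qquad q\F-i\J\times\F=0,\label{A}\\
\re(\J\cdot\bar\F)=0,\qquad \re(q\bar\F+i\J\times\bar\F)=0.\label{B}
\end{gather}
Indeed, up to signs, the real part of (\ref{A}) is the difference of the first
two equations (\ref{eed}), its imaginary part is the third, and (\ref{B}) is
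the sum of the first two; see [1, eqs.~(11)--(13), (15), (16)].

Put $W=\frac12|\F|^2$, $\Sv=\mathbf E\times\mathbf B$ and
$\Theta_{ik}=W\delta_{ik}-E_iE_k-B_iB_k$. Then (\ref{B}) is the usual
conservation law
\begin{equation}\label{cons}
\partial_tW+\dv\Sv=0,\qquad \partial_t\Sv+\dv\Theta=0 .
\end{equation}
We have $\operatorname{tr}\Theta=W$ and $W^2-|\Sv|^2=\frac14|\F\cdot\F|^2$. If
the energy $\En=\int W\,d\x$ is finite at one time, integration of
(\ref{cons}) shows that $\En$ and $\mathbf P=\int\Sv\,d\x$ are conserved and
that
\begin{equation}\label{cone}
\int_{|\x|>R+|t|}W(t,\x)\,d\x\le\int_{|\x|>R}W(0,\x)\,d\x .
\end{equation}

At a point where $\F\cdot\F\ne0$, equations (\ref{A}) give $q=0$ and then
$\J=0$. So a solution is {\it null}, $\F\cdot\F=0$, wherever it is not
Maxwellian, as was shown in [1]. By a {\it null solution} we mean one which is
null everywhere. This class contains the nonlinear solutions in the sense of
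[1], and also the null Maxwell fields.

Where a null field is not zero, $\n=\Sv/W$ is a unit vector,
$(\n,\F,\bar\F)$ is a basis of $\C^3$, and
\[
\n\times\F=-i\F,\qquad \F\times\bar\F=-2iW\n .
\]
The {\it rays} are the integral curves of $D=\partial_t+\n\cdot\nabla$. We have
\[
(\F\cdot\nabla)\n=\bar\rho\,\F+\gamma\bar\F,\qquad
\rho=\tfrac12(\dv\n+i\,\n\cdot\rot\n).
\]
We call $\im\rho$ the {\it twist}, and we call $\n$ {\it shear-free} if
$\gamma=0$. Equivalently, the spatial differential $d\n$ acts on the plane
$\n^\perp$ as multiplication by $\rho$, the complex structure being
$\n\times$.

\begin{prop}
A null field without zeros on an open set solves (\ref{eed}) there if and only
if
\begin{equation}\label{loc}
D\n=0,\qquad \gamma=0,\qquad \partial_tW+\dv(W\n)=0 .
\end{equation}
Given the first two conditions, the third says that for some real function
$\mu$
\begin{equation}\label{tr}
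D\F+\rho\F=i\mu\F .
\end{equation}
In this case $\J=q\n-i\mu\F$.
\end{prop}

\begin{proof}
Write $\J=a\n+b\F+b'\bar\F$. Equations (\ref{A}) say that $b'=0$ and $a=q$.
Then $\J\cdot\bar\F=2Wb$ and $q\bar\F+i\J\times\bar\F=2Wb\,\n$, so (\ref{B})
says that $\re b=0$. Hence (\ref{eed}) holds exactly when
$\mathbf K=q\n-\J$ is an imaginary multiple of $\F$.

Expanding $i\rot\F=\rot(\F\times\n)$ gives
\[
\mathbf K=D\F+(\dv\n)\F-(\F\cdot\nabla)\n=D\F+\rho\F-\gamma\bar\F .
\]
Therefore
\[
\mathbf K\cdot\n=-\F\cdot D\n,\qquad \mathbf K\cdot\F=-2W\gamma,\qquad
\re(\mathbf K\cdot\bar\F)=DW+W\dv\n .
\]
These three quantities vanish exactly when $\mathbf K\in i\R\F$. Since $D\n$
is real and orthogonal to $\n$, their vanishing is (\ref{loc}).
\end{proof}

\begin{rem}
The phase of $\F$ does not enter (\ref{loc}). Where $\mu\neq0$, both
$\delta F$ and $\delta{*F}$ are nonzero, and the scale factor of [1] is
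$\mathcal L=1/|\mu|$.
\end{rem}

We shall use the coordinates $w=x_1+ix_2$ and $Y=(n_1+in_2)/(1+n_3)$. The
field $\F$ is a multiple of
\[
\m(Y)=\big(1-Y^2,\ i(1+Y^2),\ -2Y\big),
\]
and $\m\cdot d\n=-\n\cdot d\m=2\,dY$. So the shear-free condition is
\begin{equation}\label{sf}
\m\cdot\nabla Y=0,\qquad\text{i.e.}\qquad Y_{\bar w}=Y(Y_z+YY_w).
\end{equation}
At a point where $Y=0$ we then have $Y_{\bar w}=0$ and $\rho=2Y_w$.

\section{EED: General Properties of the Null Solutions}

The subscript $0$ denotes values at $t=0$. Call a unit vector field $\n_0$ on
an open set $O\subset\R^3$ {\it admissible} if
\begin{enumerate}
\item it is shear-free;
\item $\rho_0$ takes no real value other than $0$;
\item the map $X_t(\x)=\x+t\,\n_0(\x)$ is injective for every $t\in\R$.
\end{enumerate}
The last condition says that rays do not collide. Explicitly,
$(\x-\x')\times(\n_0(\x)-\n_0(\x'))\ne0$ whenever $\n_0(\x)\ne\n_0(\x')$.

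\begin{prop}
A smooth null field on $M$ solves (\ref{eed}) if and only if $\n_0$ is
admissible on $U_0=\{\F_0\ne0\}$,
\begin{equation}\label{rep}
\F\big(t,\x+t\,\n_0(\x)\big)=\frac{e^{i\psi(t,\x)}}{1+t\rho_0(\x)}\,\F_0(\x),
\qquad t\in\R,\ \x\in U_0,
\end{equation}
for a smooth real $\psi$ with $\psi(0,\cdot)=0$, and $\F=0$ off these rays.
\end{prop}

\begin{proof}
Let $\F$ be a solution and $U=\{\F\ne0\}$. Take a point of $U$, and for the
moment measure time from it. Since $D\n=0$, the maximal ray in $U$ through it
is an open segment of a null line. Differentiating $D\n=0$ gives
$D(d\n)=-(d\n)^2$, hence Sachs' equation $D\rho=-\rho^2$. So
\begin{equation}\label{rho}
\rho=\frac{\rho_0}{1+t\rho_0}
\end{equation}
on the segment, and (\ref{tr}) integrates to (\ref{rep}) with
$\psi=\int_0^t\mu$.

In particular $|\F|$ is bounded away from zero on bounded parts of the
segment. An endpoint would therefore lie in $U$, contrary to maximality. So
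the ray is a whole line, and $1+t\rho_0\neq0$ for all $t$. Thus $U$ is a
disjoint union of whole null lines, each of which meets $t=0$. This proves
necessity.

Conversely, let $\n_0$ be admissible. The map $G=d\n_0$ takes values in
$\n_0^\perp$ and acts there as $\rho_0$. Hence
\begin{equation}\label{jac}
\det dX_t=|1+t\rho_0|^2>0 ,
\end{equation}
and $(t,\x)\mapsto(t,X_t(\x))$ is a diffeomorphism onto an open set. There
$\n(t,X_t(\x))=\n_0(\x)$, so $D\n=0$ and $d\n=G(1+tG)^{-1}$. It follows that
$\n$ is shear-free and that (\ref{rho}) holds. Then (\ref{rep}) gives
(\ref{tr}), and Proposition~1 applies. Where $\F=0$, equations (\ref{eed})
hold trivially.
\end{proof}

By (\ref{rho}), a ray either has $\rho=0$ throughout or has nonzero twist of
one sign throughout. We call it {\it twist-free} or {\it twisting}
accordingly.

\begin{cor}
Let $\n_0$ be admissible on $O$. Every $\F_0\in C_c^\infty(O)$ with
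$\n_0\times\F_0=-i\F_0$, and every smooth real $\psi$ on $\R\times O$ vanishing
at $t=0$, define by (\ref{rep}) a spatially finite null solution. Moreover,
any shear-free field is admissible near a point where its twist is not zero.
\end{cor}

\begin{proof}
The rays from the support of $\F_0$ form a closed subset of the open set swept
out by $O$. So the extension by zero is smooth.

For the second claim, suppose that distinct points $\x_j,\x_j'$ tend to the
given point and that their rays collide. The unit vector $\dd_j$ along
$\x_j-\x_j'$ is then a multiple of $\n_0(\x_j)-\n_0(\x_j')$, and so is
orthogonal to $\n_0(\x_j)+\n_0(\x'_j)$. A limit $\dd$ of these vectors
satisfies $\dd\perp\n_0$ and $G\dd\in\R\dd$. Hence $\rho_0$ is real, a
contradiction.
\end{proof}

The choice $\psi=t/\mathcal L$ makes these solutions nonlinear in the sense of
[1], with constant scale factor $\mathcal L$. Thus the initial data do not
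determine the phase. The next statement shows when they determine everything
else, even among solutions not assumed to be null.

\begin{prop}
Let $\n$ be a shear-free unit field with $D\n=0$ near the cone
$\{0\le t\le T,\ |\x-\y|\le T-t\}$. If a solution of (\ref{eed}) satisfies
$\Sv=W\n$ on the base of the cone, it does so on the whole cone, and $W$ is
determined there by its initial values. The same holds backwards in time.
\end{prop}

\begin{proof}
Put $j^0=W-\Sv\cdot\n$ and $\mathbf j=\Sv-\Theta\n$. The dominant energy
condition, an algebraic property of the Maxwell tensor, gives
$|\mathbf j|\le j^0$. Let $\mathbf a=(\n\cdot\nabla)\n=-\partial_t\n$. As $\n$
is shear-free, $\partial_in_k$ equals $n_ia_k+\re\rho\,(\delta_{ik}-n_in_k)$
plus an antisymmetric term. So (\ref{cons}) yields
\[
\partial_tj^0+\dv\mathbf j=-\Sv\cdot\partial_t\n-\Theta_{ik}\partial_in_k
=\mathbf a\cdot\mathbf j-\re\rho\,(j^0+\n\cdot\mathbf j)\le Cj^0 .
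\]
The integral $I(t)$ of $j^0$ over a section of the cone therefore satisfies
$I'\le CI$ and $I(0)=0$. Hence $j^0=0$, which forces $\Sv=W\n$. Then $W$
solves the linear transport equation in (\ref{loc}).
\end{proof}

\section{EED: Further Properties. The Twist-Free Rays}

A ray of direction $\n$ lies in exactly one null hyperplane,
$t-\n\cdot\x=const$. We now show that the absence of twist on one ray
controls the field along this hyperplane.

\begin{prop}
Let a ray of a null solution be twist-free, and let $H$ be its null
hyperplane. Then $\n$ is constant and $\rho=0$ on the connected component of
$H\cap\{\F\ne0\}$ which contains the ray.
\end{prop}

We call such a component a {\it plane front}.

\begin{proof}
Place the origin on the ray, with $\n=\e_3$ there, so that $H=\{t=z\}$. Let
$f(w)$ be the restriction of $Y$ to the plane $t=z=0$. By (\ref{sf}),
$f_{\bar w}=cf$ with a smooth function $c$. Solve $h_{\bar w}=c$ near $0$.
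Then $f=e^hg$ with $g$ holomorphic; this is the classical similarity principle
[13]. Since $\rho=0$ at the origin, $g(0)=g'(0)=0$.

Suppose that $g\not\equiv0$. Then on a small circle $|w|=r$ the function $f$
has no zero and has winding number at least $2$. For large $R$ and $|w|\le r$
put
\[
\x_R(w)=\big(w,\ R-\sqrt{R^2-|w|^2}\big),\qquad
f_R(w)=Y\big(0,\x_R(w)\big)+\frac{w}{R+\sqrt{R^2-|w|^2}} .
\]
The point $\x_R(w)$ lies on the sphere of radius $R$ about $R\e_3$, and
$f_R(w)=0$ says that $\n_0$ points from it to the centre. In that case
$X_R(\x_R(w))=R\e_3=X_R(0)$. Since $X_R$ is injective, $w=0$ is the only zero
of $f_R$ in the disc. Also $f_R(w)=w/(2R)+O(|w|^2)$. So $f_R$ has winding
number $1$ on $|w|=r$. But $f_R\to f$ uniformly as $R\to\infty$, a
contradiction.

Hence $f=0$ near $0$. Then $\n=\e_3$ and $\rho=0$ on a disc, and on the rays
through this disc, which fill a neighbourhood of the origin in $H$. Thus the
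set where $\n=\e_3$ and $\rho=0$ is open in $H\cap\{\F\ne0\}$. It is also
closed there.
\end{proof}

\begin{cor}
A null solution without zeros is either parallel, or has nonzero twist of one
sign on all of $M$.
\end{cor}

\begin{proof}
If one ray is twist-free, its whole hyperplane $H$ is filled with parallel
rays. A null line of any other direction meets $H$, and so cannot be a ray.
\end{proof}

\begin{rem}
Only the rays were used, so the Corollary holds for every smooth shear-free
foliation of $M$ by light rays. The shear-free condition is needed. The field
$\n=(0,\cos\theta(x_1),\sin\theta(x_1))$ defines a foliation for any function
$\theta$ [10], and its twist $-\theta'/2$ can vanish on some rays only.
\end{rem}

\section{EED: Explicit Non-Parallel Solutions}

For constant $\n_0$, formula (\ref{rep}) gives the solutions of [1]. We now
exhibit two other kinds. In the first, the plane fronts have different
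directions and open like a fan.

\begin{prop}
Let $\epsilon>0$ and $\boldsymbol\nu(s)=(\sin\epsilon s,0,\cos\epsilon s)$. On
the ball $|\x|<1/\epsilon$ define $s(\x)$ by $s+\boldsymbol\nu(s)\cdot\x=0$.
Then $\n_0=\boldsymbol\nu(s(\x))$ is admissible, with $\rho_0=0$. So there are
spatially finite twist-free solutions which are parallel on no open subset of
$\{\F\neq0\}$.
\end{prop}

\begin{proof}
Since $1+\boldsymbol\nu'\cdot\x>0$, the function $s$ is well defined and
smooth, and $ds\neq0$. The field $\n_0$ is constant on planes orthogonal to
itself. So it is shear-free, with $\rho_0=0$. If its values $\n,\n'$ at
$\x,\x'$ differ, then $s\ne s'$ and
\[
(\n+\n')\cdot(\x-\x')=-2(s-s')-(\n-\n')\cdot(\x+\x')\neq0 ,
\]
because $|\n-\n'|\le\epsilon|s-s'|$ and $|\x+\x'|<2/\epsilon$. A collision
would make the left side zero.
\end{proof}

The second kind uses the Robinson congruence [5]. Let $u=t-z$ and $v=t+z$.

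\begin{prop}
Let $\lambda\in\C$, let $f$ be a smooth complex function on $\C\times\R$, and
let $\psi$ be a smooth real function on $M$. Then
\begin{equation}\label{ex}
\F^\lambda=e^{i\psi}\,f\Big(\frac{w}{1+\lambda v},\ u-|Y|^2v\Big)\,
\frac{\m(Y)}{1+\lambda v},\qquad Y=\frac{\lambda w}{1+\lambda v},
\end{equation}
is a null solution where $1+\lambda v\ne0$. If $\lambda=i\epsilon$ with
$0<\epsilon\le1$, it is smooth on $M$ and all its rays twist. If moreover $f$
has compact support, it is spatially finite and
\[
\sup_\x|\F^{i\epsilon}(t,\x)|\le\frac{C_f}{1+\epsilon|t|}.
\]
\end{prop}

\begin{proof}
We have $D=2\ell/(1+|Y|^2)$, where
$\ell=\partial_v+Y\partial_w+\bar Y\partial_{\bar w}+|Y|^2\partial_u$. Since
$Y_{\bar w}=Y_u=0$ and $Y_v+YY_w=0$, both (\ref{sf}) and $\ell Y=0$ hold. The
two arguments $a,b$ of $f$ are also annihilated by $\ell$. The energy current
is
\[
WD=2|f|^2(1+|Y|^2)\,\frac{\ell}{|1+\lambda v|^2}.
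\]
It is conserved, because the divergence of $\ell$ is
$2\re Y_w=\ell\log|1+\lambda v|^2$. So Proposition~1 applies.

For $\lambda=i\epsilon$ and $f=1$ the solution has no zeros and is not
parallel. By the Corollary of Proposition~4 all rays of this family twist.

If $f$ is supported in $|a|,|b|\le A$, then on the support of $\F^\lambda$
\begin{equation}\label{supp}
|Y|\le|\lambda|A,\qquad 2t=b+(1+|Y|^2)v,\qquad |w|\le A|1+\lambda v| .
\end{equation}
So $(2|t|-A)/(1+|\lambda|^2A^2)\le|v|\le2|t|+A$. This bounds the support at
each time and gives the decay.
\end{proof}

\section{Time Stability of the Solutions}
\subsection{Resolution into Running Waves and a Dispersing Part}

Let $\F$ be a null solution of finite energy. Its {\it direction measure}
assigns to a Borel set $A\subset S^2$ the energy
$\int_{\{\n\in A\}}W\,d\x$. By (\ref{rep}) and (\ref{jac}) the map $X_t$
carries $W_0\,d\x$ to $W(t,\cdot)\,d\x$, so this measure does not depend on
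time. Let $\boldsymbol\nu_1,\boldsymbol\nu_2,\dots$ be its atoms.

Restrict $\F$ in turn to the twist-free rays of direction $\boldsymbol\nu_j$,
to the remaining twist-free rays, and to the twisting rays. This gives
\[
\F=\sum_{j\ge1}\F_j+\F_{\rm fan}+\F_{\rm tw}.
\]
The summands live on disjoint sets and need not be smooth. By Proposition~4,
$\F_j$ and $\F_{\rm fan}$ consist of whole plane fronts.

\begin{prop}
$1^o$. The direction measures of $\sum\F_j$, $\F_{\rm fan}$ and $\F_{\rm tw}$
are the pure point, singular continuous and absolutely continuous parts of the
direction measure of $\F$.

$2^o$. Each $|\F_j|$ is a running wave:
$|\F_j(t,\x)|=|\F_j(0,\x-t\boldsymbol\nu_j)|$.

$3^o$. If $r(t)=o(|t|)$, then
\[
\sup_{\y}\int_{|\x-\y|\le r(t)}|\F_{\rm fan}+\F_{\rm tw}|^2\,d\x\to0
\qquad\text{as } t\to\pm\infty .
\]
\end{prop}

\begin{proof}
Where $\rho_0\ne0$, the map $\n_0:U_0\to S^2$ is a submersion, so preimages of
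sets of zero area have zero volume. Where $\rho_0=0$ it has rank at most one,
so the image of this set has zero area by Sard's theorem. Hence the twisting
rays give the absolutely continuous part, and the twist-free rays give the
singular part. The $\F_j$ account exactly for the atoms of the latter. This
proves $1^o$, and $2^o$ follows from (\ref{rep}).

For $3^o$, a ray which starts in $|\x|\le R$ and is in the ball at time $t$
satisfies $|\n_0-\y/t|\le(R+r(t))/|t|$. A finite measure without atoms on
$S^2$ is uniformly small on sets of small diameter. So the contribution of
these rays tends to zero, uniformly in $\y$. The other rays carry energy at
most $\int_{|\x|>R}W_0\,d\x$, which is small for large $R$.
\end{proof}

All three parts occur: take a parallel solution, and the solutions of
Propositions~5 and~6.

\subsection{The Place of the Parallel Solutions}

The next statement does not assume the solution to be null. Its proof is a
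virial argument of the kind used by Coleman [14].

\begin{prop}
For a solution of (\ref{eed}) with $0<\En<\infty$ the following are
equivalent.

$1^o$. It is a parallel null solution.

$2^o$. There are times $t_j\to\infty$ and balls of radii $o(t_j)$ which
contain energy $\En-o(1)$ at time $t_j$.

$3^o$. $|\mathbf P|=\En$.
\end{prop}

\begin{proof}
Clearly $1^o$ implies $2^o$. Assume $2^o$. By (\ref{cone}), the centres
$\y_j$ satisfy $|\y_j|\le t_j+o(t_j)$. Choose $\chi\in C_c^\infty(\R^3)$ equal
to $1$ for $|\x|\le2$, and put
\[
I_j(t)=\int\chi(\x/t_j)\,\frac{\x}{t_j}\cdot\Sv\,d\x .
\]
By (\ref{cons}), $\operatorname{tr}\Theta=W$ and (\ref{cone}), we have
$t_jI_j'(t)=\En+o(1)$ uniformly for $0\le t\le t_j$. Dominated convergence
gives $I_j(0)\to0$, while $2^o$ gives
$I_j(t_j)=\y_j\cdot\mathbf P/t_j+o(1)$. Hence $\En\le|\mathbf P|$. The reverse
inequality always holds, so $3^o$ follows.

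Assume $3^o$ and put $\boldsymbol\nu=\mathbf P/\En$. The function
$W-\Sv\cdot\boldsymbol\nu\ge0$ has zero integral at every time. So
$\Sv=W\boldsymbol\nu$, which is $1^o$.
\end{proof}

Thus the solutions of [1] are exactly those which stay together. They do not,
however, survive small disturbances.

\begin{prop}
Let $\F_0\not\equiv0$ be the initial value of a spatially finite parallel
solution. Then $\F_0$ is the limit, in every $C^k$ norm and with supports in a
fixed ball, of null shear-free data of each of the following two kinds.

$1^o$. Data for which solutions exist on $M$, and every such solution is
$O(1/|t|)$ uniformly in $\x$.

$2^o$. Data for which a solution exists for small $|t|$, but no smooth solution
exists for all $t\ge0$.
\end{prop}

\begin{proof}
After a rotation, $\F_0=f(w,-z)\,\m(0)$ with $f\in C_c^\infty$. Take $\psi=0$
in (\ref{ex}). By (\ref{supp}), $\F^\lambda$ extends by zero to a smooth
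spatially finite solution as long as $|\lambda|(2|t|+A)<1$. Its initial value
tends to $\F_0$ in the stated sense as $\lambda\to0$.

For $\lambda=i\epsilon$ the field $\n$ is smooth on $M$. By Proposition~3,
every solution with the same data has the same modulus as $\F^{i\epsilon}$.
Proposition~6 gives $1^o$.

For $\lambda=-\epsilon<0$ the field $\n$ is smooth in the region $t\ge0$,
$v<1/\epsilon$, which is a union of cones of the kind used in Proposition~3.
So any solution with these data has modulus $|\F^{-\epsilon}|$ there. Along a
ray with $f\ne0$ this modulus tends to infinity as $v\to1/\epsilon$, which
happens in finite time.
\end{proof}

\section{Twist and Helicity}

In a nonlinear solution the twist can have both signs. For example, take two
disjoint non-parallel null lines, and surround them with thin bundles of
opposite twist, using the Corollary of Proposition~2. We shall see that this
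cannot happen in a Maxwell field of finite energy. There a single twisting ray
fixes the polarization of every Fourier component.

We use Pauli matrices. For $\mathbf a\in\C^3$ put
\[
\hat{\mathbf a}=\begin{pmatrix}a_3&a_1-ia_2\\a_1+ia_2&-a_3\end{pmatrix},
\qquad\text{so that}\qquad
\hat{\mathbf a}\hat{\mathbf b}=\mathbf a\cdot\mathbf b
+i\,\widehat{\mathbf a\times\mathbf b}.
\]
Let $\xi\in\C^2$ denote a nonzero solution of $\hat\n\xi=\xi$; it is
proportional to $(1,Y)^T$. Since $\hat\m=2\,(1,Y)^T(-Y,1)$, both the kernel and
the image of $\hat\F$ equal $\C\xi$. Let $\eta$ be the row $(1,0)$, and let
$^*$ denote the conjugate transpose. The pair $(\hat\x\xi,\xi)$ is, up to
conventions, Penrose's twistor of the ray [5].

We need one elementary fact about two directions $\n,\n'$ with spinors
$\xi,\xi'$. For $\dd\in\R^3$,
\begin{equation}\label{inc}
\xi'^{*}\hat\dd\,\xi=0\iff
\begin{cases}\dd\in\R(\n-\n')&\text{if }\n\ne\n',\\
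\dd\perp\n&\text{if }\n=\n'.\end{cases}
\end{equation}
To see this, rotate so that $\xi'=(1,0)^T$. The expression becomes
$d_3\xi_1+(d_1-id_2)\xi_2$, and $\xi_2=0$ exactly when $\n=\n'$. If
$\xi_2\ne0$, it has real rank two and vanishes at $\dd=\n-\n'$.

\subsection{A Twisting Ray Keeps the Other Rays Away}

\begin{prop}
Let $\n_0$ be admissible on an open set $O\ni0$. Suppose that $\n_0(0)=\e_3$
and that the twist at $0$ is nonzero, with sign $\kappa$. Then there are $c>0$
and a real $s_0$ with $\kappa s_0>0$ such that
\[
|\eta(\hat\x+is_0)\xi(\x)|\ge c\,|\xi(\x)|\qquad\text{for all }\x\in O .
\]
\end{prop}

\begin{proof}
{\it Near the origin.} Put $\lambda=\rho_0(0)/2$, so that
$Y=\lambda w+O(|z|+|w|^2)$. Let
\[
p=\eta\hat\x\,(1,Y)^T=z+\bar wY .
\]
At a point near $0$ where $\re p=0$ we have $z=O(|w|^2)$, and so
$\im p=|w|^2\im\lambda+O(|w|^3)$. Hence there is a closed ball $B\subset O$
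about $0$, of some radius $r$, on which $p+is\ne0$ whenever $\kappa s>0$. We
may assume that $\rho_0\neq0$ on $B$. By compactness the required bound holds
on $B$ for each such $s$.

{\it Away from the origin.} It remains to prove that
$|\eta\hat\x\xi|\ge c_1|\xi|$ on $O\setminus B$ for some $c_1>0$, for then
$s_0=\kappa c_1/2$ will do. Suppose instead that $\eta\hat\x_j\xi_j\to0$,
where $\x_j\in O\setminus B$ and $\xi_j=\xi(\x_j)$ has norm $1$. Put
\[
\alpha_j=\xi_j/|\x_j|,\qquad \beta_j=\hat\x_j\xi_j/|\x_j| .
\]
Then $|\alpha_j|\le1/r$, $|\beta_j|=1$, $\eta\beta_j\to0$, and
$\alpha_j^*\beta_j$ is real. After passing to a subsequence and multiplying by
a constant phase, we have $\beta_j\to\beta=(0,1)^T$ and
$\alpha_j\to\alpha=(\alpha',\alpha'')^T$, with $\alpha''$ real.

On $B$ consider the function
\[
h(\x)=(\alpha^*\hat\x-\beta^*)(1,Y)^T
=\overline{\alpha'}(z+\bar wY)+\alpha''(w-zY)-Y .
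\]
It vanishes at $0$, and its differential there along the plane $z=0$ is
$(\alpha''-\lambda)\,dw$. This is invertible, since $\lambda$ is not real.
Apply the implicit function theorem with $z,\alpha,\beta$ as parameters. For
large $j$, the function
\[
(\alpha_j^*\hat\x-\beta_j^*)(1,Y)^T
=|\x_j|^{-1}\,\xi_j^*(\hat\x-\hat\x_j)(1,Y)^T
\]
vanishes along a smooth arc $w=w_j(z)$ in $B$.

Rays from this arc do not collide with the ray from $\x_j$. So (\ref{inc})
shows that $\n_0(\x)=\n_0(\x_j)$ and $\x-\x_j\perp\n_0(\x_j)$ along the whole
arc. Its tangent vector is then orthogonal to $\n_0$ and is annihilated by
$d\n_0$. This contradicts $\rho_0\ne0$.
\end{proof}

\subsection{The Helicity of Null Maxwell Fields}

Write $\tilde\F(\mathbf k)=\int e^{-i\mathbf k\cdot\x}\F\,d\x$. A Maxwell field
has {\it helicity} $\kappa=\pm1$ if
\begin{equation}\label{hel}
i\mathbf k\times\tilde\F=\kappa|\mathbf k|\,\tilde\F .
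\end{equation}
This means that it is composed of plane waves of one circular polarization
[15]. The condition is preserved in time.

\begin{prop}
Every smooth null Maxwell field on $M$ with $0<\En<\infty$ has helicity $+1$
or $-1$. It has twisting rays, and the twist of each of them has the sign of
the helicity.
\end{prop}

\begin{proof}
{\it There is a twisting ray.} Otherwise (\ref{rep}) and (\ref{jac}) show that
the volume of $\{\x:|\F(t,\x)|>\delta\}$ is independent of $t$, for every
$\delta>0$. But this volume tends to zero as $t\to\infty$. Indeed, the Maxwell
evolution is unitary in $L^2$, divergence-free data with
$\tilde\F_0\in C_c^\infty(\R^3\setminus0)$ are dense, and their solutions tend
to zero uniformly.

Choose any twisting ray, and let $\kappa$ be the sign of its twist. After a
translation and a rotation, Proposition~10 applies with $O=U_0$. From now on
we work at $t=0$.

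{\it A divergence identity.} For $(\y,s)\in\R^4$ with $s\neq0$ put
\[
Q=\hat\x-\hat\y+is,\qquad \Delta=QQ^*=|\x-\y|^2+s^2 .
\]
For $(\y,s)$ near $(0,s_0)$ we have $|\eta Q\xi|\ge\frac c2|\xi|$ on all of
$U_0$. So the matrix
\[
\Pi=\frac{\xi\,\eta Q}{\eta Q\xi}
\]
is smooth on $U_0$ and satisfies $|\Pi|\le C\Delta^{1/2}$. It does not depend
on the scale of $\xi$. It is a projection onto $\C\xi$, so $\Pi\hat\F=\hat\F$.

Let $L=\F\cdot\nabla_\x$. By (\ref{sf}) we can choose $\xi$ locally with
$L\xi=0$, namely $(1,Y)^T$ or, in the opposite chart, $(1/Y,1)^T$. Since
$LQ=LQ^*=\hat\F$, we get $L(\eta Q\xi)=\eta\hat\F\xi=0$. Also
$Q/\Delta=(Q^*)^{-1}$, so $L(Q/\Delta)=-Q\hat\F Q/\Delta^2$. Therefore
\begin{equation}\label{key}
L\Big(\frac{\Pi}{\Delta}\Big)=-\frac{\Pi\hat\F Q}{\Delta^2}
=-\frac{\hat\F Q}{\Delta^2}\qquad\text{on }U_0 .
\end{equation}

{\it Integration.} Let $g$ be an entry of $\Pi/\Delta$, and extend $g\F$ by
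zero to $\R^3$. The extension is continuous, since $|g|\le C/(1+|\x|)$. On
bounded parts of $U_0$ we have $|\nabla g|\le C(1+|\nabla\n|)$ and
$|\F||\nabla\n|\le C|\nabla\F|$. So $g\F$ is locally Lipschitz on $\R^3$. Its
divergence is $Lg$ on $U_0$, because $\dv\F=0$, and is zero almost everywhere
outside $U_0$.

Integrate this divergence against a cut-off $\chi(\x/R)$. By the
Cauchy--Schwarz inequality, the term containing $\nabla\chi$ is at most
$CR^{-1/2}\|\F\|_{L^2}$. Letting $R\to\infty$ and using (\ref{key}), we find
that
\[
\mathcal I(\y,s)=\int_{\R^3}\frac{\hat\F Q}{\Delta^2}\,d\x
\]
vanishes near $(0,s_0)$.

{\it Continuation.} The integral $\mathcal I$ is the Cauchy--Fueter integral of
quaternionic analysis [16]. The entries of $Q/\Delta^2$ are combinations of
first derivatives of $1/\Delta$, which is harmonic in $(\y,s)$. So $\mathcal I$
is harmonic outside $\operatorname{supp}\F_0\times\{0\}$. It therefore vanishes
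on the whole half-space $\kappa s>0$.

The trace-free part of $\hat\F Q$ corresponds to the vector
$i\,(\F\times(\x-\y)+s\F)$. Hence $\mathbf V(\y,s)=\int\F\Delta^{-1}d\x$
satisfies
\[
\rot_\y\mathbf V+\partial_s\mathbf V
=-2\int\frac{\F\times(\x-\y)+s\F}{\Delta^2}\,d\x=0,\qquad \kappa s>0 .
\]
The Fourier transform of $\mathbf V$ in $\y$ is
$2\pi^2|\mathbf k|^{-1}e^{-|s||\mathbf k|}\tilde\F$, so this equation is
(\ref{hel}). A nonzero field cannot satisfy (\ref{hel}) with both signs. Thus
all twisting rays give the same $\kappa$.
\end{proof}

\begin{cor}
A smooth null Maxwell field with $0<\En<\infty$ has nonzero (possibly
infinite) magnetic helicity. At no time does it vanish on an open set. In
particular, no nonzero spatially finite null solution of (\ref{eed}) is
Maxwellian.
\end{cor}

\begin{proof}
Equation (\ref{hel}) reads $\rot\F=\kappa\sqrt{-\nabla^2}\,\F$. Both operators
are real, so $\mathbf B$ satisfies it too. The magnetic helicity
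$\int\mathbf A\cdot\mathbf B$, defined by its Fourier expression, is then
$\kappa(2\pi)^{-3}\int|\tilde{\mathbf B}|^2|\mathbf k|^{-1}d\mathbf k$. This is
not zero, since $|\mathbf B|^2=W$.

If $\F_0$ vanished on an open set, the domain where $\mathcal I$ is harmonic
would connect the two half-spaces. Then $\mathcal I$ would vanish on both, and
(\ref{hel}) would hold with both signs.
\end{proof}

\begin{rem}
Finite energy is needed, since a linearly polarized plane wave is null.
\end{rem}

\section{Retrospect and Outlook}

For null fields the equations of EED ask for three things: straight rays, no
shear, and conservation of energy. Smoothness on the whole of space-time adds
that the rays are complete and never meet. Proposition~2 turns these conditions
into a formula for all null solutions. The same conditions force twist-free
rays into plane fronts, and force a null Maxwell field of finite energy to
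have a single helicity.

The parallel solutions of [1] keep a distinguished place, as the only solutions
of finite energy which stay together. But equations (\ref{eed}) do not protect
the spatially finite ones. An arbitrarily small twist disperses them, and an
arbitrarily small focusing makes them singular in finite time. A stable photon
model would need an equation beyond (\ref{eed}).

Two questions are left open. First, the admissible twisting fields are
characterized here by explicit conditions, but we have not parametrized them
by free data. Second, a solution may be nonlinear in one region and a non-null
Maxwell field in another. Propositions~1, 3, 8 and~9 allow for such mixed
solutions, but we have not proved a resolution like Proposition~7 for them.

\section*{References}
\begin{list}{}{\leftmargin=2.2em \labelwidth=1.8em \itemsep=1pt}
\item[{[1]}] {\bf S. Donev, M. Tashkova}, {\it Extended Electrodynamics: A
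Brief Review}, arXiv:hep-th/0403244.
\item[{[2]}] {\bf S. Donev, M. Tashkova}, {\it A nonlinear relativistic
approach to mathematical representation of vacuum electromagnetism based on
extended Lie derivative}, arXiv:1305.3451.
\item[{[3]}] {\bf S. Donev, M. Tashkova}, {\it Extended Electrodynamics: III},
arXiv:patt-sol/9710003.
\item[{[4]}] {\bf I. Robinson}, J. Math. Phys. 2, 290 (1961).
\item[{[5]}] {\bf R. Penrose, W. Rindler}, {\it Spinors and Space-Time},
vol.~2, Cambridge University Press, 1986.
\item[{[6]}] {\bf P. Baird, M. Eastwood}, {\it CR geometry and conformal
foliations}, arXiv:1011.4717.
\item[{[7]}] {\bf T. D. Brennan, S. E. Gralla, T. Jacobson}, Class. Quantum
Grav. 30, 195012 (2013).
\item[{[8]}] {\bf G. Menon, R. Adhikari}, {\it Further Results on Null and
Force-free Electromagnetic Fields}, arXiv:2603.14046.
\item[{[9]}] {\bf H. Kedia, D. Peralta-Salas, W. T. M. Irvine}, J. Phys. A 51,
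025204 (2018).
\item[{[10]}] {\bf S. Allout, A. M. Boukholkhal, L. Messaci, A. Zeghib},
{\it Riemannian geodesic motions and null foliations}, arXiv:2611.17544.
\item[{[11]}] {\bf H. Kedia, I. Bialynicki-Birula, D. Peralta-Salas,
W. T. M. Irvine}, Phys. Rev. Lett. 111, 150404 (2013).
\item[{[12]}] {\bf M. Array\'as, J. L. Trueba}, {\it The method of Fourier
transforms applied to electromagnetic knots}, arXiv:1809.04869.
\item[{[13]}] {\bf I. N. Vekua}, {\it Generalized Analytic Functions},
Pergamon, 1962.
\item[{[14]}] {\bf S. Coleman}, Commun. Math. Phys. 55, 113 (1977).
\item[{[15]}] {\bf I. Bialynicki-Birula, Z. Bialynicka-Birula}, {\it The role
of the Riemann-Silberstein vector in classical and quantum theories of
electromagnetism}, arXiv:1211.2655.
\item[{[16]}] {\bf A. Sudbery}, Math. Proc. Cambridge Philos. Soc. 85, 199
(1979).
\end{list}

\end{document}
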